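\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\ii{\mathrm{i}}
\newcommand\vep{\varepsilon}
\newcommand\E{{\bf E}}\newcommand\D{{\bf D}}\newcommand\B{{\bf B}}\newcommand\HH{{\bf H}}
\newcommand\n{{\bf n}}\newcommand\x{{\bf x}}
\newcommand\cL{{\cal L}}\newcommand\cH{{\cal H}}\newcommand\cQ{{\cal Q}}\newcommand\cC{{\cal C}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Least Energy of Point Charges and Exclusion of Monopoles\\
in Born--Infeld Type Theories without Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least energy of a point source with prescribed electric and magnetic charges is
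determined for general electrodynamics of the Born--Infeld type, among all fields obeying
the Gauss laws. The formula gives a necessary and sufficient condition for the exclusion
of magnetic monopoles. Among causal theories defined for all field strengths, monopole
exclusion is shown to be generic in the senses of both category and prevalence, while
electromagnetic asymmetry is prevalent but meager. Also obtained is a sharp Penrose-type
mass bound for charged black holes without spherical symmetry.
\end{abstract}

\section{Introduction}

Whether a field theory accommodates a particle-like object is commonly decided by
computing the energy of the most symmetric field that carries its charges. In a linear
theory this test is reliable, since averaging over the symmetry group cannot raise a
positive quadratic energy. In a nonlinear theory it may fail. For example, a slab of
type-I superconductor in a transverse magnetic field breaks up into normal and
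superconducting domains; a multiply quantized vortex in a type-II superconductor splits
into unit vortices; and a martensitic crystal under a homogeneous boundary strain forms
fine twins. In each case the symmetric state overestimates the energy. To exclude an
object energetically, one must therefore examine all fields with the given charges.

This article does so for point charges in the Born--Infeld theory \cite{BI} and its
generalizations. The starting point is the monopole exclusion theorem of Yang
\cite{Y1,Y}: in a polynomial model the radial electric point charge has finite energy and
the radial magnetic one does not. Since polynomials are dense, he proposed that this
electromagnetic asymmetry is generic. Liu and Yang \cite{LY1,LY2} extended the exclusion of
monopoles and dyons to nonlinear perturbations of the Maxwell theory, taking the magnetic
field to be the Coulomb field near the charge. Russo and Townsend \cite{RT} analyzed
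spherically symmetric fields in causal theories, where a density $r^{-4\nu}$ has finite
energy exactly when $\nu<3/4$, and studied a causal model whose electric and magnetic
exponents differ. Most recently, Liu \cite{Liu} pointed out that density does not carry
exclusion over to limits, so that general models still have to be checked one at a time.

In what follows, we first derive a pointwise inequality from Lorentz invariance
(Section 2). We then find the exact least energy of a point charge among all fields, and
from it a single integral test that decides monopole exclusion (Section 3). The answer
can differ from the radial one. For instance, the first Born--Infeld model admits dyonic
fields of finite energy, although its radial dyon has infinite energy \cite{Y1,Y2}. Next we
determine which polynomial models exclude monopoles when an electric field is allowed,
and in what sense exclusion and asymmetry are generic (Section 4). Finally we extend the
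energy bound to gravitating fields (Section 5). Section 6 contains a summary and some
open problems.

\section{Born--Infeld type theories and their energy densities}

Let $\cL(s,p)$ be a Lagrangian density depending on the invariants
$s=\frac12(\E^2-\B^2)$ and $p=\E\cdot\B$, with the constitutive equations
\be\label{const}
\D=\cL_s\E+\cL_p\B,\qquad \HH=\cL_s\B-\cL_p\E .
\ee
We allow the value $+\infty$, to account for a maximal field strength, and write
$f(s)=\cL(s,0)$. We call $\cL:\R^2\to(-\infty,\infty]$ {\em admissible} if it is lower
semicontinuous, nondecreasing in $s$, even in $p$, and, for some $c>0$,
\be\label{adm}
\cL(s,p)\geq f(s),\qquad f(0)=0,\quad f'(0)=1,\qquad f(s)\geq cs\quad(s\geq0).
\ee
Monotonicity in $s$ is the null energy condition. Examples are the Born--Infeld models
\be\label{BI}
\cL=\frac1\beta\left(1-\sqrt{1-2\beta s-\beta\kappa^2p^2}\right),\qquad\beta>0,
\ee
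set equal to $+\infty$ where the radicand is negative. The first model has $\kappa=0$ and
the second has $\kappa^2=\beta$.

The energy density is the Legendre transform
\be\label{H}
\cH(\D,\B)=\sup_{\E\in\R^3}\{\D\cdot\E-\cL(s,p)\}.
\ee
If $\cL$ is convex, it is convex in $\E$, so every solution $\E$ of \eqref{const} is a
maximizer and $\cH$ is the usual component $T_{00}$ of the energy-momentum tensor.
For nonconvex $\cL$ we take \eqref{H} as the definition. Polynomial models will be examined
on all branches of \eqref{const} in Section 4.

Taking $\E={\bf0}$ in \eqref{H}, and noting that $\cL(s,p)\geq f(-\B^2/2)$, we get
\be\label{m}
\cH(\D,\B)\geq\cH({\bf0},\B)=m(|\B|)\geq0,\qquad m(b)\equiv-f(-b^2/2).
\ee
The expression in braces in \eqref{H} is at most $|\D||\B|+m(|\B|)$ when $|\E|\leq|\B|$, and
at most $|\D||\E|-\frac c2(\E^2-\B^2)$ otherwise. Hence $\cH$ is locally bounded and is
$\mbox{O}(\D^2+\B^2)$ near the origin. Moreover, for bounded $(\D,\B)$ the supremum may be
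taken over a fixed compact set, so $\cH$ is upper semicontinuous.

For parallel fields we introduce the reduced densities
\be\label{h}
\ell(e,b)=\cL\left(\frac{e^2-b^2}2,\,eb\right),\qquad h(d,b)=\sup_{e\in\R}\{de-\ell(e,b)\}.
\ee
Let $\n$ be a unit vector. When $\B=b\n$, a component of $\E$ orthogonal to $\n$ increases
$s$ and leaves $p$ unchanged. Therefore
\be\label{par}
\cH(d\n,b\n)=h(d,b).
\ee
Now let $\D,\B$ be arbitrary, put $d=\D\cdot\n$ and $b=\B\cdot\n$, and consider
\be\label{Epm}
\E_\pm=e\n\pm\n\times\B .
\ee
Then $\E_\pm^2-\B^2=e^2-b^2$ and $\E_\pm\cdot\B=eb$, so $\cL=\ell(e,b)$ for both signs.
Inserting \eqref{Epm} into \eqref{H} and maximizing over $e$ and the sign, we arrive at
\be\label{key}
\cH(\D,\B)\geq h(\D\cdot\n,\B\cdot\n)+|\n\cdot(\D\times\B)| .
\ee
No convexity of $\cH$ is needed here. This matters because $\cH$ is not jointly convex even
in the second Born--Infeld model.

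We denote by $\hat h$ the convex envelope of $h$, that is, the largest convex function on
$\R^2$ below $h$. It is nonnegative, vanishes at the origin, and is even in each variable.

Finally, we recall the causality conditions of Schellstede, Perlick, and L\"ammerzahl
\cite{SPL}; see also \cite{RT0}. In non-strict form they read
\be\label{causal}
\cL_s\geq0,\qquad \cL\mbox{ is convex},\qquad
\ell_{bb}=b^2\cL_{ss}-2eb\,\cL_{sp}+e^2\cL_{pp}-\cL_s\leq0 .
\ee
If they hold on $\R^2$, then \eqref{h} is a supremum of convex functions of $(d,b)$, and
so $\hat h=h$.

\section{Least energy of point charges and exclusion of monopoles}

The Gauss law fixes the flux of a field, but determines the field itself only up to a
curl. The flux may thus gather into tubes, and electric and magnetic fluxes may avoid each
other. In this section we find exactly how much energy can be saved in this way.

By a {\em configuration} with charges $(q_j,g_j)$ at distinct points $\x_1,\dots,\x_N$ we
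mean a pair $\D,\B$, locally integrable and divergence free away from these points, whose
fluxes through almost every small sphere about $\x_j$ are $4\pi q_j$ and $4\pi g_j$. Its
energy is $\int_{\R^3}\cH\,\dd\x$. This includes every locally integrable solution of
\be\label{gauss}
\nabla\cdot\D=4\pi\sum_jq_j\delta_{\x_j},\qquad\nabla\cdot\B=4\pi\sum_jg_j\delta_{\x_j},
\ee
and hence every time slice of a solution of the field equations with these charges,
whatever currents are present. Conversely, if $\cH$ grows at least linearly, a
configuration of finite energy is integrable near the centers and satisfies \eqref{gauss}.

For $r\geq0$ define
\be\label{Lam}
\Lambda_r(q,g)=4\pi\int_r^\infty\hat h\left(\frac q{\rho^2},\frac g{\rho^2}\right)\rho^2\,\dd\rho,
\qquad
\Lambda(q,g)\equiv\Lambda_0(q,g)=2\pi\int_0^\infty\frac{\hat h(tq,tg)}{t^{5/2}}\,\dd t .
\ee
Then $\Lambda_r$ is finite for $r>0$. The function $\Lambda:\R^2\to[0,\infty]$ is convex, even
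in each variable, and homogeneous of degree $3/2$. Consequently,
\be\label{dyon}
\max\{\Lambda(q,0),\Lambda(0,g)\}\leq\Lambda(q,g)\leq\sqrt2\,\big(\Lambda(q,0)+\Lambda(0,g)\big).
\ee

We begin with the lower bound. Let $S$ be a closed surface of area $4\pi r^2$, with unit
normal $\n$, through which the fluxes are $4\pi q$ and $4\pi g$. By \eqref{key} and the Jensen
inequality,
\be\label{jensen}
\int_S\cH\,\dd\sigma\geq\int_S\hat h(\D\cdot\n,\B\cdot\n)\,\dd\sigma
\geq4\pi r^2\,\hat h\left(\frac q{r^2},\frac g{r^2}\right).
\ee
Integrating over spheres about $\x_j$, we obtain for every configuration
\be\label{lower}
\int_{|\x-\x_j|<R}\cH\,\dd\x\geq\Lambda(q_j,g_j)-\Lambda_R(q_j,g_j),
\ee
provided that the ball contains no other center. For $N=1$ we may let $R\to\infty$.

For the upper bound we use lamination. It is known from compensated compactness that, for
two divergence-free fields in $\R^3$, relaxation amounts to convexification
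\cite{Tartar,FM}. We include the argument, since $\cH$ need not obey the usual growth
conditions.

Write $Z=(\D,\B)\in\R^6$. For an open set $\Omega$, let ${\cal S}(\Omega)$ be the space of pairs
of smooth divergence-free fields with compact support in $\Omega$. With $K$ the open unit
cube centered at the origin, put
\be
\cQ(Z)=\inf_{W\in{\cal S}(K)}\int_K\cH(Z+W({\bf y}))\,\dd{\bf y}.
\ee
Then $0\leq\cQ\leq\cH$. By the Fatou lemma each of these integrals is upper semicontinuous
in $Z$, and hence so is $\cQ$.

First, if $\Omega$ is bounded and $Z(\x)$ is bounded and continuous on $\Omega$, we claim that
\be\label{relax}
\inf_{W\in{\cal S}(\Omega)}\int_\Omega\cH(Z+W)\,\dd\x\leq\int_\Omega\cQ(Z)\,\dd\x .
\ee
Indeed, fix $\delta>0$, let $\x$ be a Lebesgue point of $\cQ(Z(\cdot))$, and choose
$W_\x\in{\cal S}(K)$ realizing $\cQ(Z(\x))$ to within $\delta$. On the cube $\x+\rho K$ set
$W({\bf y})=W_\x(({\bf y}-\x)/\rho)$. For all small $\rho$, upper semicontinuity shows that the
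mean of $\cH(Z+W)$ over this cube is at most $\cQ(Z(\x))+2\delta$, and hence exceeds the mean
of $\cQ(Z)$ by at most $3\delta$. By the Vitali covering theorem, finitely many disjoint such
cubes in $\Omega$ cover it up to a set of measure $\delta$, on which we set $W=0$. The total
excess is at most $\delta(3|\Omega|+\sup_\Omega\cH(Z))$, which proves \eqref{relax}.

Next, we show that $\cQ$ is convex. Let $Z=\theta Z_1+(1-\theta)Z_2$ with $0<\theta<1$, write
$Z_1-Z_2=({\bf a}_1,{\bf a}_2)$, and choose a unit vector $\nu$ orthogonal to ${\bf a}_1$ and
${\bf a}_2$. Let $\chi$ be a smooth $1$-periodic function of mean zero, with $|\chi|\leq1$, which
equals $1-\theta$ and $-\theta$ on parts of a period of lengths $\theta-\delta$ and
$1-\theta-\delta$, respectively. Let $\psi$ be its primitive with $\psi(0)=0$. Take
$\zeta\in C_c^\infty(K)$, $0\leq\zeta\leq1$, equal to $1$ on a cube of volume $1-\delta$. The fields
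\be
\frac1k\nabla\times\big(\zeta\,\psi(k\nu\cdot\x)\,{\bf a}_i\times\nu\big)
=\zeta\,\chi(k\nu\cdot\x)\,{\bf a}_i+\frac{\psi(k\nu\cdot\x)}k\,\nabla\zeta\times({\bf a}_i\times\nu),
\quad i=1,2,
\ee
form a pair $W_k\in{\cal S}(K)$. For large $k$, the field $Z+W_k$ is bounded independently of
$\delta$, and equals $Z_1$ and $Z_2$ on sets of measures $\theta+\mbox{O}(\delta)$ and
$1-\theta+\mbox{O}(\delta)$. Applying \eqref{relax} to it, we find
\be
\cQ(Z)\leq\int_K\cQ(Z+W_k)\,\dd\x\leq\theta\cQ(Z_1)+(1-\theta)\cQ(Z_2)+\mbox{O}(\delta).
\ee
Thus $\cQ$ is convex. In view of $\cQ\leq\cH$ and \eqref{par}, it follows that
$\cQ(d\n,b\n)\leq\hat h(d,b)$.

Now let $r_j=|\x-\x_j|$ and $\n_j=(\x-\x_j)/r_j$, and take the superposition of Coulomb fields
$Z=\sum_jr_j^{-2}(q_j\n_j,g_j\n_j)$. Convexity gives
\be\label{upper}
\int_{\R^3}\cQ(Z)\,\dd\x\leq\frac1N\sum_j\int_{\R^3}
\hat h\left(\frac{Nq_j}{r_j^2},\frac{Ng_j}{r_j^2}\right)\dd\x=\sqrt N\sum_j\Lambda(q_j,g_j).
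\ee
Decompose $\R^3\setminus\{\x_1,\dots,\x_N\}$ into Whitney cubes, and apply \eqref{relax} in the
$k$th cube with error $2^{-k}\vep$. The sum of the corrections is locally finite away from
the centers, and each correction has zero flux through every sphere. We obtain a
configuration, smooth away from the centers, whose energy exceeds the right-hand side of
\eqref{upper} by at most $\vep$. For $N=1$ this matches \eqref{lower}.

It remains to read off the finiteness of $\Lambda(0,g)$ from the Lagrangian. For $b>0$ put
$\mu(b)=\inf_{t\geq b}m(t)/t$. By \eqref{m}, the affine function $(d,t)\mapsto(t-b)\mu(b)$ lies
below $h$, and hence below $\hat h$. On the other hand, convexity gives
$\hat h(0,b)\leq(b/t)m(t)$ for $t\geq b$. Therefore
\be
\hat h(0,b)\leq b\mu(b)\leq\hat h(0,2b),
\ee
and $\Lambda(0,1)$ is finite if and only if $\int_1^\infty\mu(b)b^{-3/2}\,\dd b$ is.

We have thus proved the following.

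\begin{theorem}\label{main} {\rm({\bf Least energy and exclusion criterion})}
Let $\cL$ be admissible.
\begin{enumerate}
\item[(i)] The infimum of the energy over all configurations with a single charge $(q,g)$
equals $\Lambda(q,g)$. If $h$ is convex, it is attained by the Coulomb field.
\item[(ii)] A finite-energy configuration with charges $(q_j,g_j)$ at prescribed points
exists if and only if every $\Lambda(q_j,g_j)$ is finite. If $\Lambda(q_j,g_j)=\infty$, every
configuration has infinite energy in every neighborhood of $\x_j$.
\item[(iii)] Monopoles are excluded, that is, $\Lambda(0,g)=\infty$ for $g\neq0$, if and only if
\be\label{crit}
\int_1^\infty\left(\inf_{t\geq b}\frac{-\cL(-t^2/2,\,0)}t\right)\frac{\dd b}{b^{3/2}}=\infty .
\ee
\item[(iv)] A dyon, $qg\neq0$, can have finite energy if and only if both an electric point
charge and a monopole can.
\end{enumerate}
\end{theorem}

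When $m$ is convex, as in causal theories, the infimum in \eqref{crit} occurs at $t=b$, and
the test becomes $\int_1^\infty|f(-\sigma)|\sigma^{-7/4}\,\dd\sigma=\infty$. We now apply the theorem to
several models.

First, consider the perturbed Maxwell theories $\cL=s+P(s+\frac12\kappa^2p^2)$ of
\cite{LY2}, where $P(0)=P'(0)=0$. Some further condition on $P$ is needed for exclusion,
since the first model \eqref{BI} is itself of this form. For admissible members of the family,
\eqref{crit} is the exact condition. It holds if $P$ is nondecreasing, because then
$m(b)\geq b^2/2$. Likewise it holds for the interpolated model of \cite{LY1}. In these theories
monopoles and dyons are thus excluded with no assumption on the form of the field.

Next, for the second Born--Infeld model, $h=(\sqrt{1+\beta(d^2+b^2)}-1)/\beta$ is strictly
convex. With the classical value of the radial integral \cite{Y}, every configuration obeys
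\be\label{BIbound}
\int_{\R^3}\cH\,\dd\x\geq\Lambda(q,g)=\frac{4\pi^{5/2}(q^2+g^2)^{3/4}}{3\,\Gamma(3/4)^2\,\beta^{1/4}} .
\ee
Equality holds only for the Coulomb field. Indeed, equality in \eqref{jensen} fixes the
radial components. It also forces both $\E_\pm$, with the optimal $e$, to be maximizers in
\eqref{H}. Both then satisfy \eqref{const} with the same $\cL_s>0$ and $\cL_p$, so that
$\n\times\B={\bf0}$ and $\n\times\D={\bf0}$.

The first Born--Infeld model behaves differently. With $\beta=1$ we have
\be
h+1=\sqrt{(1+d^2)(1+b^2)}=\sqrt{(|d|+|b|)^2+(1-|db|)^2}.
\ee
Thus $h\geq|d|+|b|-1$, with equality on the hyperbolas $|db|=1$. Every point with $|db|>1$
lies on a chord of one branch along which $|d|+|b|$ is constant, so $\hat h=|d|+|b|-1$ for
$|db|\geq1$. Besides, two applications of the Cauchy--Schwarz inequality give
\[
h+1\geq ed+\eta b+\sqrt{(1-e^2)(1-\eta^2)},\qquad|e|,|\eta|\leq1 .
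\]
If $|db|\leq1$, equality is attained at $e=d\sqrt{(1+b^2)/(1+d^2)}$ and
$\eta=b\sqrt{(1+d^2)/(1+b^2)}$, so $\hat h=h$ there. Hence every $\Lambda(q,g)$ is finite. For
equal charges, restoring $\beta$, we get
\be\label{Born}
\Lambda(q,q)=\frac{2\pi|q|^{3/2}}{\beta^{1/4}}
\left(\int_0^1\frac{\dd t}{t^{1/2}}+\int_1^\infty\frac{2t-1}{t^{5/2}}\,\dd t\right)
=\frac{32\pi|q|^{3/2}}{3\beta^{1/4}} .
\ee
The divergence of the dyon energy in this model \cite{Y1,Y2} is therefore a consequence of
radial symmetry. This agrees with the nonspherical instability of equal-charge dyons found
in \cite{RT}.

Lastly, the Coulomb test can give the wrong answer for monopoles too. Let $f(s)=s$ for
$s\geq-1$, and continue $f$ to the left as a convex piecewise linear function with slopes
$\vep_k\downarrow0$. On the $k$th piece, $m(t)=c_k+\vep_kt^2/2$. Choose $\vep_k$ so small that this
expression falls below $t/k$ somewhere beyond the start of the piece. Then make the piece so
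long that it contains such a point and contributes at least $1$ to $\int m(t)t^{-5/2}\,\dd t$.
For $\cL=f(s)$ the Coulomb monopole has infinite energy, yet $\mu\equiv0$ and $\Lambda(0,g)=0$.

\section{Genericity of monopole exclusion and of asymmetry}

A dense set may have a dense complement, so density alone does not make a property
typical. In this section we use the two standard notions of genericity, Baire category
and prevalence. We first show that some physical restriction on the Lagrangian is
indispensable, and then treat causal theories.

As in \cite{Y}, let $\cal F$ be the set of $C^2$ functions $f$ on an open interval $I\ni0$ with
$f(0)=0$ and $f'(0)=1$, in the topology of uniform convergence on compact sets. For
$\cL=f(s)$, not assumed admissible, we work directly with
\be
\D=f'(s)\E,\qquad\HH=f'(s)\B,\qquad T_{00}=f'(s)\E^2-f(s).
\ee
Suppose that $f'(s_0)=0$ for some $s_0\in I$, and let $g\neq0$. Choose a negative $s_1\in I$ with
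$s_1\leq s_0$, define $R$ by $g^2/2R^4=-s_1$, and set
\be\label{core}
\B=\frac{g\,\x}{r^3};\qquad
\E=\sqrt{\frac{g^2}{r^4}+2s_0}\;\frac\x r\quad(r<R),\qquad\E={\bf0}\quad(r>R).
\ee
In the core $r<R$ we have $s=s_0$, so $\D={\bf0}$ in all of space. The fields $\E$ and $\HH$ are
radial and locally integrable, hence curl free as distributions. Thus \eqref{core} is a
static, current-free weak solution with magnetic charge $g$ and no electric charge. Its
energy is finite, because $T_{00}=-f(s_0)$ in the core and $T_{00}=\mbox{O}(r^{-4})$ outside. If
$s_0<0$, the choice $s_1=s_0$ makes all fields continuous for $r>0$.

Such an $s_0$ exists whenever $f(s)>f(s')$ for some $s<s'$. This condition is open in $\cal F$.
It is also dense, since it can be arranged by changing $f$ outside any compact subset of $I$.

Suppose instead that $f$ is a polynomial on $I=\R$ and $f'$ has no real zero. Then
$f'\geq c>0$. For $s\leq0$ we have $T_{00}\geq c\E^2+c|s|\geq c\B^2/2$. For $s>0$ we have
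$T_{00}=f'(s)\B^2+2sf'(s)-f(s)$, and the polynomial $2sf'-f$ has a positive leading
coefficient. Hence $T_{00}\geq c\B^2/2-C$ in all cases. Since the flux condition implies
$\int_{|\x|=r}\B^2\,\dd\sigma\geq4\pi g^2/r^2$, the energy diverges when $g\neq0$.

These observations may be recorded as follows.

\begin{theorem}\label{poly} {\rm({\bf Polynomial models})}
A polynomial model excludes finite-energy monopoles, among all fields $\E,\B$, if and only
if $f'$ has no real zero. Moreover, an open and dense set of models in $\cal F$ possess static
finite-energy monopoles as weak solutions.
\end{theorem}

For example, $f(s)=s+as^2$ with $a>0$ has $s_0=-1/2a$. With $R^4=ag^2$, the energy of
\eqref{core} is
\be
\frac{4\pi R^3}a\left(\frac1{12}+\frac12-\frac1{20}\right)=\frac{32\pi|g|^{3/2}}{15\,a^{1/4}} .
\ee
This does not contradict the computation in \cite{Y1,Y}, where $\E={\bf0}$ is assumed, but it
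shows that the assumption is essential.

We now turn to causal theories. Let $\cC$ be the set of $\cL\in C^2(\R^2)$ that are even in $p$
and satisfy $\cL(0,0)=0$, $\cL_s(0,0)=1$, and \eqref{causal}. It is convex, and closed under $C^2$
convergence on compact sets, so it is completely metrizable. By convexity and evenness,
$\cL(s,p)\geq f(s)\geq s$. Thus every $\cL\in\cC$ is admissible, and $\hat h=h$. We call $\cL$
{\em asymmetric} if $\Lambda(1,0)<\infty=\Lambda(0,1)$. A sufficient condition is that, for some $c>0$,
\be\label{suff}
f(e^2/2)\geq ce^6\quad\mbox{for all }e,\qquad m(b)\geq cb^2\quad\mbox{for large }b,
\ee
because the first inequality gives $h(d,0)\leq C|d|^{6/5}$.

To produce examples, we use the convex functions $U,V=\frac12(\sqrt{s^2+p^2}\mp s)$, which equal
$b^2/2$ and $e^2/2$ for parallel fields. Put
\be
\cL_1=s+V^3,\qquad\cL_0=s+\Psi(U),\qquad\Psi(U)=\int_0^U\left(1-(1+4u^2)^{-1/4}\right)\dd u .
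\ee
Both are $C^2$, since $U,V$ are homogeneous of degree one and smooth away from the origin,
and $\Psi$ vanishes to third order at $0$. Both are convex and increasing in $s$, since
$V_s\geq0$, $U_s\geq-1$, $0\leq\Psi'<1$, and $\Psi''\geq0$. Their values of $\ell_{bb}$ are $-1$ and
$-(1+b^4)^{-5/4}$, respectively. Hence $\cL_0,\cL_1\in\cC$.

For any $\cL\in\cC$ and $0<\vep\leq1$, the model $(1-\vep)\cL+\vep\cL_1$ satisfies \eqref{suff}.
(Interpolation as a means of excluding monopoles is due to \cite{LY1}.) Hence the asymmetric
models are dense in $\cC$.

Furthermore, let $v=\cL_1-\cL_0=V^3-\Psi(U)$, and suppose that $\cL$ and $\cL+tv$ both lie in $\cC$,
with $t>0$. The latter model has $f(e^2/2)\geq te^6/8$ and $m(b)\geq t\Psi(b^2/2)$, so it satisfies
\eqref{suff}. Thus every line parallel to $v$ contains at most one model of $\cC$ that is not
asymmetric, while one such line meets $\cC$ in a segment. By \eqref{h} and the Fatou lemma,
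$\Lambda(1,0)$ and $\Lambda(0,1)$ are lower semicontinuous functions of $\cL\in\cC$, so the exceptional
set is Borel. It is therefore finitely shy in $\cC$, and its complement is prevalent, in
the sense of Anderson and Zame \cite{AZ}, who adapted prevalence \cite{HSY} to convex sets.

We next show that the models with $\Lambda(1,0)=\infty$ are dense as well. For this we need to make
a given theory Maxwell-like at large electric fields without losing causality. We use the
Yosida approximation of a monotone map \cite{Brezis}.

Write $w=s+\ii p$ and $z=e+\ii b$, so that $w=z^2/2$, and put $\tau=\cL_s-\ii\cL_p$, so that
$\dd\cL=\re(\tau\,\dd w)$. The map $T(z)=\tau z=\ell_e-\ii\ell_b$ is odd and $C^1$. The symmetric part of
its Jacobian is $\mbox{diag}(\ell_{ee},-\ell_{bb})$, which is nonnegative by \eqref{causal}. Hence $T$
is monotone, and for $\vep>0$ the map $\tilde z=z+\vep T(z)$ is an odd $C^1$ diffeomorphism of the
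plane. It induces the bijection $\tilde w=(1+\vep\tau)^2w$. This is also a $C^1$ diffeomorphism,
since its differential at the origin is multiplication by $(1+\vep)^2$. Define
\be
\tilde\cL(\tilde w)=\cL(w)+\vep\re(\tau^2w).
\ee
Differentiation gives
\be
\dd\tilde\cL=\re(\tilde\tau\,\dd\tilde w),\qquad\tilde\tau=\frac\tau{1+\vep\tau}.
\ee
Thus $\tilde\cL$ is $C^2$ and even in $p$, with $\re\tilde\tau\geq0$ and $|\tilde\tau|\leq1/\vep$. Since
$\tilde\tau\tilde z=T(z)$, the map associated with $\tilde\cL$ is $T\circ(\mbox{id}+\vep T)^{-1}$. This is
monotone, so the last condition in \eqref{causal} holds for $\tilde\cL$.

To check convexity, fix $z\neq0$ and a variation $\dd w$, and put $u=z\,\dd\tau$. The Hessian of $\cL$
takes the value $X=\re(\dd\tau\,\dd w)\geq0$ on the pair $(\dd w,\dd w)$, the value $-\im u$ on
$(\dd w,\ii z)$, and the value $\cL_s+\ell_{bb}\leq\cL_s$ on $(\ii z,\ii z)$. The Cauchy--Schwarz
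inequality therefore gives $(\im u)^2\leq\cL_sX$. With $\omega=\tau+1/\vep$ we have $\re\omega>\cL_s$, and
\be
\re(\dd\tilde\tau\,\dd\tilde w)=X+\re\frac{u^2}\omega
=X-\frac{(\im u)^2}{\re\omega}+\frac{(\re(u\bar\omega))^2}{|\omega|^2\re\omega}\geq0 .
\ee
By continuity the Hessian of $\tilde\cL$ is nonnegative at the origin too. Hence
$(1+\vep)\tilde\cL\in\cC$.

This model has a bounded gradient, so its reduced density satisfies $h(d,0)\geq cd^2$ for some
$c>0$, and $\Lambda(1,0)=\infty$. As $\vep\to0$, the maps $w\mapsto\tilde w$ tend to the identity in $C^1$ on
compact sets. So do their inverses, because $|\tilde w|\geq|w|$. It follows that $\tilde\tau\to\tau$ in
$C^1$ on compact sets, and $(1+\vep)\tilde\cL\to\cL$ in $\cC$.

The sets $\{\Lambda(0,1)\leq k\}$ and $\{\Lambda(1,0)\leq k\}$, $k=1,2,\dots$, are closed by lower
semicontinuity. By the two density statements they have empty interiors. Together with
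Theorem \ref{main}, this yields the following result.

\begin{theorem}\label{generic} {\rm({\bf Genericity among causal theories})}
In $\cC$, the models that exclude monopoles and dyons among all configurations form a set
that is both residual and prevalent. The asymmetric models form a dense and prevalent
set. This set is nevertheless meager: a residual set of models excludes every nonzero
point charge.
\end{theorem}

Causality alone does not select a type of charge. The models $s$, $\cL_1$, $\cL_0$, and $\cL_0+V^3$
all belong to $\cC$. They accommodate, respectively, no point charges, only electric ones,
only magnetic ones, and all of them.

\section{Mass bounds for charged black holes}

The spherically symmetric charged black holes of \cite{Y1,Y,RT} have, when $h$ is convex, the
metric factor
\be\label{A}
A(r)=1-\frac{2G}r\big(M-\Lambda_r(q,g)\big).
\ee
Their central singularity is weakened at the critical mass $M=\Lambda(q,g)$ \cite{Y}. For small
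charges in Born--Infeld type models, this is also the mass at which the horizon of \eqref{A}
shrinks to a point; see \cite{RT} and the references therein. We now show that these
solutions minimize mass among nonsymmetric data. The method is that of Jang \cite{Jang}
for the Maxwell theory (see also \cite{DK}). The new ingredient is \eqref{jensen}, which holds on
any closed surface in a Riemannian $3$-manifold.

Let $({\cal M},\gamma)$ be a complete Riemannian manifold diffeomorphic to $\R^3$ minus an open ball,
with boundary $\Sigma$ of area $4\pi r_0^2$. Assume that it is asymptotically flat, in the sense that
$\gamma_{ij}-\delta_{ij}=\mbox{O}(|x|^{-1})$, $\partial\gamma_{ij}=\mbox{O}(|x|^{-2})$, and
$\mbox{Ric}\geq-C|x|^{-2}\gamma$, with finite ADM mass $M$. Assume also that $\Sigma$ is outward minimizing,
that is, no enclosing surface has smaller area. Let $\D,\B$ be divergence-free $C^1$ fields
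with fluxes $4\pi q,4\pi g$ through $\Sigma$, and suppose that the scalar curvature obeys
\be\label{scal}
R_\gamma\geq16\pi G\,\cH(\D,\B).
\ee
By the Hamiltonian constraint, \eqref{scal} holds on any maximal slice, also in the presence
of uncharged matter of nonnegative energy density.

The Hawking mass of a surface $S$ with mean curvature $H_S$ is
\[
m_H(S)=\sqrt{\frac{|S|}{16\pi}}\left(1-\frac1{16\pi}\int_SH_S^2\,\dd\sigma\right).
\]
We use the following results of Huisken and Ilmanen
\cite[Theorem 3.1, Lemmas 1.6, 4.2, 7.4, and Formula 5.8]{HI}. Under the stated assumptions,
the weak inverse mean curvature flow from $\Sigma$ consists of connected $C^{1,\alpha}$ surfaces $\Sigma_t$,
$t\geq0$, enclosing $\Sigma$, with $|\Sigma_t|={\rm e}^t|\Sigma|$, and
\be\label{geroch}
GM\geq\lim_{t\to\infty}m_H(\Sigma_t)\geq m_H(\Sigma)
+\int_0^\infty\frac{|\Sigma_t|^{1/2}}{(16\pi)^{3/2}}\int_{\Sigma_t}R_\gamma\,\dd\sigma\,\dd t .
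\ee
Put $r=r_0{\rm e}^{t/2}$. Then $|\Sigma_t|=4\pi r^2$ and $(16\pi)^{-3/2}|\Sigma_t|^{1/2}\,\dd t=\dd r/16\pi$. By the
divergence theorem, the fluxes through $\Sigma_t$ equal those through $\Sigma$. In view of \eqref{scal}
and \eqref{jensen}, the last term in \eqref{geroch} is at least $G\Lambda_{r_0}(q,g)$.

To test sharpness, let $h$ be smooth and convex, and take $\gamma=\dd r^2/A+r^2\dd\Omega^2$ on $r\geq r_0$
with the Coulomb fields. Here $A$ is given by \eqref{A}, is positive for $r>r_0$, and has at most
a simple zero at $r_0$. The spheres $r>r_0$ are mean convex, so $\Sigma$ is outward minimizing.
Moreover, $R_\gamma=2(1-(rA)')/r^2=16\pi G\cH$ and $m_H(\Sigma)=r_0(1-A(r_0))/2=G(M-\Lambda_{r_0})$. Thus
equality holds throughout.

Finally, put $\lambda=\sup_{t>0}\hat h(tq,tg)/t$ and suppose that $8\pi G\lambda<1$. Then
$\Lambda-\Lambda_{r_0}\leq4\pi\lambda r_0<r_0/2G$. Also $(rA)'\geq1-8\pi G\lambda>0$. So for every $r_0>0$, the choice
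$M=r_0/2G+\Lambda_{r_0}$ in \eqref{A} gives a black hole of horizon radius $r_0$, and $M\to\Lambda$ as $r_0\to0$.

This discussion establishes our last theorem.

\begin{theorem} {\rm({\bf Penrose inequality for nonlinear electrodynamics})}
For any admissible $\cL$ and any data as above, $M\geq m_H(\Sigma)/G+\Lambda_{r_0}(q,g)$. In particular, if
$\Sigma$ is a horizon, $H_\Sigma=0$, then
\be\label{penrose}
M\geq\frac{r_0}{2G}+4\pi\int_{r_0}^\infty\hat h\left(\frac q{r^2},\frac g{r^2}\right)r^2\,\dd r ,
\ee
and $M>\Lambda(q,g)$ if in addition $8\pi G\lambda<1$. When $h$ is smooth and convex, the nondegenerate
black holes \eqref{A} attain \eqref{penrose}, and for $8\pi G\lambda<1$ the critical mass $\Lambda(q,g)$ is
the infimum of $M$ over all such data with a horizon.
\end{theorem}

In the Maxwell theory, \eqref{penrose} is the known bound $M\geq r_0/2G+2\pi(q^2+g^2)/r_0$. In the
second Born--Infeld model, $\lambda=\sqrt{(q^2+g^2)/\beta}$, so the number in \eqref{BIbound} is the
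infimum of the masses of weakly charged black holes in this class, symmetric or not.

The theorem also shows how monopole exclusion survives gravity. If \eqref{crit} holds and
$g\neq0$, then $\Lambda_{r_0}\to\infty$ as $r_0\to0$. At bounded ADM mass, outward minimizing spheres around
the charge can then shrink to zero area only if their Hawking masses tend to $-\infty$.

\section{Conclusion and outlook}

We have seen that the energy of a point charge is governed by the convex envelope of the
reduced Hamiltonian. This gives the exact least energy and replaces model-by-model tests
of monopole exclusion by the condition \eqref{crit}. Exclusion fails on an open dense set of
unrestricted models, but is generic in the causal class $\cC$ in both standard senses.
The same envelope bounds the mass of a charged black hole. Three problems are left open.

First, the configurations built by lamination satisfy the Gauss laws, but we do not claim
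that they are static. It would be interesting to know whether the first Born--Infeld model
has a static, current-free, necessarily nonradial dyon of finite energy.

Second, for several centers Theorem \ref{main} decides when the least energy is finite but does
not give its value. The existence of minimizers for several dyons is not addressed here. The
difficulty is that $\cH$ need not be jointly convex, even in a causal theory.

Third, we have shown that \eqref{penrose} is sharp for smooth convex $h$, but have not classified
the cases of equality or treated disconnected horizons.

\begin{thebibliography}{99}

\bibitem{AZ} R. M. Anderson and W. R. Zame, Genericity with infinitely many parameters,
{\em Adv. Theor. Econ.} {\bf1} (2001), Article 1.

\bibitem{BI} M. Born and L. Infeld, Foundations of the new field theory,
{\em Proc. Roy. Soc. A} {\bf144} (1934) 425--451.

\bibitem{Brezis} H. Brezis, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions
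dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{DK} M. M. Disconzi and M. A. Khuri, On the Penrose inequality for charged black holes,
{\em Class. Quantum Grav.} {\bf29} (2012) 245019.

\bibitem{FM} I. Fonseca and S. M\"uller, $\cal A$-quasiconvexity, lower semicontinuity, and Young
measures, {\em SIAM J. Math. Anal.} {\bf30} (1999) 1355--1390.

\bibitem{HI} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian
Penrose inequality, {\em J. Differential Geom.} {\bf59} (2001) 353--437.

\bibitem{HSY} B. R. Hunt, T. Sauer, and J. A. Yorke, Prevalence: a translation-invariant
``almost every'' on infinite-dimensional spaces, {\em Bull. Amer. Math. Soc.} {\bf27} (1992) 217--238.

\bibitem{Jang} P. S. Jang, Note on cosmic censorship, {\em Phys. Rev. D} {\bf20} (1979) 834.

\bibitem{Liu} T. Liu, Finite energy, event horizons, and a universal bound on the singularity
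order in Born--Infeld-type black holes, arXiv:2611.18711.

\bibitem{LY1} T. Liu and Y. Yang, The Maxwell--Born--Infeld theory: presence of finite-energy
electric point charge and absence of monopole and dyon, arXiv:2509.04765.

\bibitem{LY2} T. Liu and Y. Yang, Universal properties of nonlinearly perturbed Maxwell theory,
arXiv:2606.19845.

\bibitem{RT0} J. G. Russo and P. K. Townsend, Causality and energy conditions in nonlinear
electrodynamics, {\em JHEP} {\bf06} (2024) 191.

\bibitem{RT} J. G. Russo and P. K. Townsend, Black holes and causal nonlinear electrodynamics,
{\em JHEP} {\bf09} (2026) 133, arXiv:2601.07789.

\bibitem{SPL} G. O. Schellstede, V. Perlick, and C. L\"ammerzahl, On causality in nonlinear vacuum
electrodynamics of the Pleba\'nski class, {\em Ann. Phys. (Berlin)} {\bf528} (2016) 738--749.

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential
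equations, in {\em Nonlinear Analysis and Mechanics: Heriot-Watt Symposium}, Vol. IV,
Pitman, 1979, 136--212.

\bibitem{Y1} Y. Yang, Electromagnetic asymmetry, relegation of curvature singularities of charged
black holes, and cosmological equations of state in view of the Born--Infeld theory,
arXiv:2104.07051.

\bibitem{Y2} Y. Yang, Dyonically charged black holes arising in generalized Born--Infeld theory of
electromagnetism, arXiv:2204.11313.

\bibitem{Y} Y. Yang, Nonlinear problems inspired by the Born--Infeld theory of electrodynamics,
arXiv:2304.08236.

\end{thebibliography}

\end{document}
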